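\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{definition}{Definition}
\newcommand{\Ct}{\mathbb{C}[[t]]}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Lq}{\mathcal{L}_q}
\newcommand{\trq}{\operatorname{tr}_q}
\newcommand{\half}{\tfrac12}
\newcommand{\tS}{\tilde S}
\newcommand{\tth}{\tilde\theta}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf THE QUANTUM LIE ALGEBRAS OF $gl_n$ AND $sl_n$}\\[3mm]
{\large\bf FROM MATRIX MULTIPLICATION}\\[8mm]
{\bf ABSTRACT}
\end{center}
\begin{quote}
Delius, H\"uffmann, Gould and Zhang found quantum Lie algebras inside
$U_q(gl_n)$ and $U_q(sl_n)$ and computed their structure constants with the
help of the universal R-matrix. We derive the same algebras, with the same
generators, symmetries and structure constants, from the defining relations
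alone. The quantum Lie bracket turns out to be a commutator of $n\times n$
matrices in which the second term is conjugated by $q\mapsto 1/q$. This is
proved by evaluating a single diagonal operator.
\end{quote}

\paragraph{1.}
A Lie algebra $\g$ can be recognized inside its enveloping algebra as a copy
of the adjoint representation. Delius and H\"uffmann \cite{DH} proposed to
study the corresponding submodules $\Lq(\g)$ of the quantized enveloping
algebra $U_q(\g)$ \cite{Dri,Jim}. For $gl_n$ and $sl_n$ these quantum Lie
algebras were constructed in \cite{DHGZ}. The generators are obtained there
from Jimbo's formula for the R-matrix and a theorem on tensor operators, and
the structure constants from contractions of four numerical R-matrices, in a
long calculation which is not displayed. The later general theory \cite{DG}
refers back to this calculation. Brackets of the same type have also been
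derived from Hecke R-matrices \cite{GM,GS}.

In this paper we prove the result of \cite{DHGZ} without any R-matrix, and
without the Poincar\'e--Birkhoff--Witt theorem, complete reducibility or
Clebsch--Gordan coefficients. We use instead that the module of $n\times n$
matrices is generated by one matrix unit, whose counterpart in $U_q(gl_n)$ is
a function of the Cartan generators. The symmetries and the bracket need to be
checked on this one element only.

\paragraph{2.}
Let $n\geq2$, $q=e^t$ and $[m]=(q^m-q^{-m})/(q-q^{-1})$. We work over $\Ct$,
where $[m]$ is invertible for $m\neq0$. Inverting $t$ gives the setting of
\cite{DHGZ}. With $(a_{ij})$ the Cartan matrix of $sl_n$, the $t$-adically
complete algebra $U_q(sl_n)$ has generators $x_i^\pm,h_i$ $(1\leq i<n)$
subject to
\begin{gather}
[h_i,h_j]=0,\qquad [h_i,x_j^\pm]=\pm a_{ij}x_j^\pm,\qquad
[x_i^+,x_j^-]=\delta_{ij}\frac{q^{h_i}-q^{-h_i}}{q-q^{-1}},\nonumber\\
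(x_i^\pm)^2x_j^\pm-[2]\,x_i^\pm x_j^\pm x_i^\pm+x_j^\pm(x_i^\pm)^2=0
\quad(|i-j|=1),\label{rel}\\
[x_i^\pm,x_j^\pm]=0\quad(|i-j|\geq2).\nonumber
\end{gather}
The algebra $U=U_q(gl_n)$ has one more generator $h_n$, which is central. The
counit $\epsilon$ vanishes on all generators, and
\begin{gather*}
\Delta(h_i)=h_i\otimes1+1\otimes h_i,\qquad
\Delta(x_i^\pm)=x_i^\pm\otimes q^{-h_i/2}+q^{h_i/2}\otimes x_i^\pm,\\
S(h_i)=-h_i,\qquad S(x_i^\pm)=-q^{\mp1}x_i^\pm .
\end{gather*}
We use the rescaled generators $\xi_k^\pm=q^{\pm1/2}x_k^\pm$, which obey the
same formulas. For the generators the adjoint action
$x\circ y=\sum x_{(1)}\,y\,S(x_{(2)})$ reads
\begin{equation}\label{ad}
h_k\circ y=[h_k,y],\qquad
\xi_k^\pm\circ y=\xi_k^\pm\,y\,q^{h_k/2}-q^{\mp1}q^{h_k/2}\,y\,\xi_k^\pm .
\end{equation}
All our maps are $t$-adically continuous, so compatibility with the action of
$U$ can be tested on the generators.

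\paragraph{3.}
The $q$-conjugate $\tilde\alpha$ of a scalar $\alpha$ is obtained by
$t\mapsto-t$. An additive map $\sigma$ is $q$-linear if
$\sigma(\alpha y)=\tilde\alpha\,\sigma(y)$. Let $\sim$ be the $q$-linear
automorphism of $U$ which fixes the $x_k^\pm$ and $h_k$. We also need the
linear automorphisms $\theta,\tau$ and the linear antiautomorphism $\dagger$
given by
\begin{gather*}
\theta(x_k^\pm)=x_k^\mp,\quad\theta(h_k)=-h_k,\qquad\quad
(x_k^\pm)^\dagger=x_k^\mp,\quad h_k^\dagger=h_k,\\
\tau(x_k^\pm)=-x_{n-k}^\pm,\quad\tau(h_k)=h_{n-k}\ \ (k<n),\quad
\tau(h_n)=-h_n .
\end{gather*}
The involution $\tau$ is a Hopf algebra automorphism. It commutes with each of
$\tth={\sim}\cdot\theta$, $\tS={\sim}\cdot S$ and $\dagger$. These three maps
fix $q^{h_k/2}$, and they send $\xi_k^\pm$ to $\xi_k^\mp$, $-\xi_k^\pm$ and
$q^{\pm1}\xi_k^\mp$ respectively. Applying the four maps to \eqref{ad} we find,
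for every generator $x$,
\begin{equation}\label{twist}
\sigma(x\circ y)=\hat\sigma(x)\circ\sigma(y),\qquad
\begin{array}{c|cccc}
\sigma&\tth&\tS&\dagger&\tau\\ \hline
\hat\sigma(\xi_k^\pm)&\xi_k^\mp&q^{\pm1}\xi_k^\pm&-\xi_k^\mp&
\tau(\xi_k^\pm)\\
\hat\sigma(h_k)&-h_k&h_k&-h_k&\tau(h_k)
\end{array}
\end{equation}

\paragraph{4.}
The objects to be constructed are the following \cite{DH,DHGZ}.
\begin{definition}\label{def}
A \underline{quantum Lie algebra} $\Lq(\g)$ is a $\circ$-submodule of
$U_q(\g)$, with the bracket $[a\circ b]=a\circ b$, such that
\begin{enumerate}
\item it is free of rank $\dim\g$,
\item reduction modulo $t$ maps $\Lq(\g)/t\Lq(\g)$ isomorphically onto
$\g\subset U(\g)$,
\item it is preserved by $\tth$, $\tS$ and $\tau$.
\end{enumerate}
\end{definition}
We shall prove the theorem of \cite{DHGZ}:
\begin{quote}\it
For every $n\geq2$ there is a quantum Lie algebra $\Lq(gl_n)$ with a basis
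$X_{ij}$ $(i\neq j)$, $H_k$ $(k<n)$, $K$ on which the symmetries act by
\eqref{sym} and whose brackets are \eqref{stb}--\eqref{ste}. There is a
quantum Lie algebra $\Lq(sl_n)$ described by the same formulas with $K$
omitted.
\end{quote}

\paragraph{5.}
Let $A$ be the algebra of $n\times n$ matrices over $\Ct$, with matrix units
$e_{ij}$ and identity $I$. The vector representation is
\[
\pi(x_k^+)=e_{k,k+1},\quad\pi(x_k^-)=e_{k+1,k},\quad
\pi(h_k)=e_{kk}-e_{k+1,k+1}\ \ (k<n),\quad\pi(h_n)=I .
\]
It makes $A$ a $U$-module by
$x\circ a=\sum\pi(x_{(1)})\,a\,\pi(S(x_{(2)}))$. As for any adjoint action,
$x\circ(ab)=\sum(x_{(1)}\circ a)(x_{(2)}\circ b)$ and
$x\circ I=\epsilon(x)I$. We put
\begin{gather*}
v_{ij}=q^{(1-i-j)/2}e_{ij},\qquad y_i=q^{1-2i}e_{ii},\qquad
\trq(e_{ij})=\delta_{ij}\,q^{2i-1},\\
w_k=q^k(y_k-y_{k+1})=q^{1/2}v_{kk}-q^{-1/2}v_{k+1,k+1}.
\end{gather*}
Since $\trq(y_i)=1$, the $v_{ij}$ with $i\neq j$ and the $w_k$ form a basis of
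$A_0=\ker\trq$. Writing $d_j=q^{(\delta_{jk}-\delta_{j,k+1})/2}$ for the
diagonal entries of $\pi(q^{h_k/2})$, we have from \eqref{ad}
\[
\xi_k^+\circ v_{ij}=\delta_{i,k+1}d_j\,v_{kj}-\delta_{jk}d_i\,v_{i,k+1},\qquad
\xi_k^-\circ v_{ij}=\delta_{ik}d_j\,v_{k+1,j}-\delta_{j,k+1}d_i\,v_{ik}
\]
for all $i,j$. On the basis of $A_0$ this becomes
\begin{equation}\label{act}
\begin{aligned}
\xi_k^+\circ w_l&=-[a_{kl}]\,v_{k,k+1},&
\xi_k^-\circ w_l&=[a_{kl}]\,v_{k+1,k},\\
\xi_k^+\circ v_{k+1,k}&=w_k,&
\xi_k^-\circ v_{k,k+1}&=-w_k,\\
\xi_k^+\circ v_{ij}&=\delta_{i,k+1}v_{kj}-\delta_{jk}v_{i,k+1},\quad&
\xi_k^-\circ v_{ij}&=\delta_{ik}v_{k+1,j}-\delta_{j,k+1}v_{ik},
\end{aligned}
\end{equation}
where the last line covers the remaining pairs $i\neq j$. These are the
classical formulas with $2$ replaced by $[2]$. Up to signs the basis is
Lusztig's basis of the adjoint representation \cite{Lus17}. We also have
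\begin{equation}\label{y1}
\xi_k^+\circ y_1=-\delta_{k1}v_{12},\qquad
\xi_k^-\circ y_1=\delta_{k1}v_{21}.
\end{equation}
By \eqref{act} the $\xi^\pm$ lead from $v_{k,k+1}$ to $w_k$, from $w_k$ to
$v_{k+1,k}$ and $v_{k+1,k+2}$, and then to all other $v_{ij}$ by moving an
index away from the diagonal. Hence $v_{12}$ generates $A_0$, and by
\eqref{y1} \emph{the matrix $y_1$ generates $A$}.

The module $A$ is the direct sum of the submodules $A_0$ and $\Ct I$. The
projection onto $A_0$ is therefore a module map. It is
\[
p(a)=a-\gamma\trq(a)\,I,\qquad\gamma=1/\trq(I)=q^{-n}/[n].
\]
In $p(y_j)=\gamma\sum_iq^{2i-1}(y_j-y_i)$ we express the differences through
the $w_k$. Using $\sum_{i\leq k}q^{2i-1}=q^k[k]$ and
$\sum_{i>k}q^{2i-1}=q^{n+k}[n-k]$ we obtain
\begin{equation}\label{ends}
p(y_1)=\sum_k\frac{[n-k]}{[n]}\,w_k,\qquad
q^np(y_n)=-\sum_k\frac{[k]}{[n]}\,w_k .
\end{equation}
Let $a\mapsto\bar a$ be the $q$-linear map of $A_0$ which fixes our basis. It
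fixes both elements \eqref{ends}, and by \eqref{act} it commutes with the
action of the $\xi_k^\pm$. It also commutes with the action of the $h_k$,
which is diagonal with integer eigenvalues.

\paragraph{6.}
We now map $A$ into $U$. Let
\begin{equation}\label{G}
E=\frac1n\Big(h_n+\sum_{k<n}(n-k)h_k\Big),\qquad
G=\frac{1-q^{-2E}}{q-q^{-1}}=E+O(t),
\end{equation}
so that $\pi(E)=e_{11}$ and $[E,\xi_k^\pm]=\pm\delta_{k1}\xi_k^\pm$. We claim
that \emph{there is a module map $\phi:A\to U$ with $\phi(y_1)=G$}.

The pair $z=(y_1,G)\in A\oplus U$ satisfies
\begin{equation}\label{z}
h_k\circ z=0\ \ (\mbox{all }k),\qquad\xi_k^\pm\circ z=0\ \ (k\geq2),\qquad
(\xi_1^\pm)^2\circ z=0 .
\end{equation}
For $y_1$ this follows from \eqref{act} and \eqref{y1}. For $G$ we note that
if $[h_k,y]=my$, then \eqref{ad} takes the form
$\xi_k^\pm\circ y=(\xi_k^\pm y-q^{m/2}y\,\xi_k^\pm)\,q^{h_k/2}$. With $m=0$
this gives
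\[
\xi_k^\pm\circ G=\mp\delta_{k1}\,q^{\mp1}\,\xi_1^\pm\,q^{h_1/2-2E}.
\]
A second application of $\xi_1^\pm$, now with $m=\pm2$, gives zero because
$q^{h_1/2-2E}\xi_1^\pm=q^{\mp1}\xi_1^\pm q^{h_1/2-2E}$.

Consider first words in generators of one sign. We drop the sign and the
symbol $\circ$, and put $W_1=1$, $W_{j+1}=\xi_jW_j$ and $z_j=W_jz$. Then
$\xi_iz_j=0$ for $i\neq j$. Indeed, for $j=1$ this is \eqref{z}. In the step
from $j$ to $j+1$, the case $|i-j|\geq2$ holds because $\xi_i$ commutes with
$\xi_j$, and the case $i=j=1$ is again \eqref{z}. The two other cases follow
from \eqref{rel} and the induction hypothesis:
\begin{align*}
\xi_jz_{j+1}&=\xi_j^2\xi_{j-1}z_{j-1}
=([2]\,\xi_j\xi_{j-1}-\xi_{j-1}\xi_j)\,\xi_jz_{j-1}=0,\\
[2]\,\xi_{j-1}z_{j+1}&=[2]\,\xi_{j-1}\xi_j\xi_{j-1}z_{j-1}
=\xi_{j-1}^2\,\xi_jz_{j-1}+\xi_j\,\xi_{j-1}z_j=0 .
\end{align*}
So $z$ is annihilated by every word of one sign other than
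$W_1^\pm,\dots,W_n^\pm$.

Now let $P$ be any word in the $\xi_k^\pm$, and let $P^+$ and $P^-$ be the
subwords formed by its letters of either sign. A word applied to $z$ gives an
eigenvector of the $h_k$, on which $[\xi_i^+,\xi_j^-]$ acts as a scalar. Hence
$Pz$, $P^-P^+z$ and $P^+P^-z$ agree up to a combination of shorter words
applied to $z$. One of the last two vanishes unless $P^-$ and $P^+$ are both
among the $W$'s. By induction on the length, the submodule $Z$ generated by
$z$ is spanned by the $n^2$ vectors $W_i^-W_j^+z$. Their first components span
$A$, because $y_1$ generates $A$, and so they form a basis of $A$. Thus $Z$ is
the graph of the required map $\phi$.

At $t=0$ the map $\phi$ agrees with the inclusion $gl_n\subset U(gl_n)$ on the
generator $e_{11}$, and hence everywhere. In the same way $\epsilon(G)=0$
gives $\epsilon\phi=0$.

That elements like $q^{-2E}$ generate modules of matrices is a theorem of
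Joseph and Letzter \cite{JL}. Lyubashenko and Sudbery \cite{LS} based their
quantum Lie algebras on it and tabulated the brackets for $n=2,3$. The
relations \eqref{z} are an instance of the known presentation of the tensor
product of a lowest and a highest weight module \cite[\S23.3]{Lus93}. The
count above replaces these results in the one case we need.

\paragraph{7.}
Next we determine how $\phi(a)$ acts on $A_0$. Call a bilinear map $\beta$
covariant if $x\circ\beta(a,b)=\sum\beta(x_{(1)}\circ a,x_{(2)}\circ b)$. In
that case
\begin{equation}\label{cov}
\beta(x\circ a,b)=\sum x_{(1)}\circ\beta(a,S(x_{(2)})\circ b),
\end{equation}
so a covariant map on $A\times A_0$ is determined by its values at $a=y_1$. On
$A_0$ we introduce two products,
\[
a\star b=p(ab),\qquad a\diamond b=\overline{\bar b\star\bar a}.
\]
The first is covariant by paragraph 5. So is the second, because
$q$-conjugation reverses the coproduct (this observation is used in
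\cite{DG}). Explicitly, for $x=h_k$ the condition is clear, and for
$\xi=\xi_k^\pm$, $h=h_k$ we have
\begin{align*}
\xi\circ(a\diamond b)
&=\overline{(\xi\circ\bar b)\star(q^{-h/2}\circ\bar a)
+(q^{h/2}\circ\bar b)\star(\xi\circ\bar a)}\\
&=(q^{h/2}\circ a)\diamond(\xi\circ b)+(\xi\circ a)\diamond(q^{-h/2}\circ b).
\end{align*}
The main step of the proof is the identity
\begin{equation}\label{key}
\phi(a)\circ b=p(a)\star b-p(a)\diamond b-(q-q^{-1})\trq(a)\,b,
\qquad a\in A,\ b\in A_0 .
\end{equation}
Each term on the right is covariant. The left side is covariant because
$\sum(x_{(1)}\circ y)\,x_{(2)}=xy$ in $U$. We may therefore take $a=y_1$, and
for $b$ a basis vector. The element $p(y_1)=y_1-\gamma I$ is fixed by the bar,
and $\tilde\gamma-\gamma=q-q^{-1}$. So \eqref{key} reduces to
\[
G\circ b=p(y_1b)-\overline{p(by_1)} .
\]
For $b=v_{ij}$ the eigenvalue of $E$ is $\delta_{i1}-\delta_{j1}$, and both
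sides equal $(q^{-1}\delta_{i1}-q\,\delta_{j1})\,v_{ij}$. For $b=w_k$ the left
side vanishes. So does the right side, since $y_1w_k=w_ky_1=\delta_{k1}y_1$
and $\overline{p(y_1)}=p(y_1)$. This proves \eqref{key}.

\paragraph{8.}
We turn to the symmetries. Write $i'=n+1-i$, and define $q$-linear maps
$\tth,\tS$ and linear maps $\dagger,\tau$ on $A_0$ by
\begin{equation}\label{symA}
\begin{aligned}
\tth(v_{ij})&=(-1)^{i+j+1}v_{ji},&\tS(v_{ij})&=-q^{j-i}v_{ij},&
v_{ij}^\dagger&=v_{ji},&\tau(v_{ij})&=-v_{j'i'},\\
\tth(w_k)&=-w_k,&\tS(w_k)&=-w_k,&w_k^\dagger&=w_k,&\tau(w_k)&=w_{n-k}.
\end{aligned}
\end{equation}
Again $\tau$ is an involution which commutes with the other three.
Substitution into \eqref{act} shows that \eqref{twist} holds also for
$y\in A_0$: the maps $\tth$ and $\dagger$ exchange the two columns of
\eqref{act}, $\tau$ replaces $k$ by $n-k$, and for $\tS$ one uses that
$\xi_k^\pm$ changes $j-i$ by $\pm1$.

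Let $\sigma$ be $\tth$, $\tS$ or $\dagger$, and let $\eta$ be $-1$, $-1$ or
$1$ accordingly. Then $\sigma(G)=\eta G$ by \eqref{G}, and
$\sigma(p(y_1))=\eta\,p(y_1)$ by \eqref{ends}. We extend $\sigma$ to $A$ by
$\sigma(\gamma I)=\eta\gamma I$. This preserves \eqref{twist} and gives
$\sigma(y_1)=\eta y_1$. Thus $\sigma\phi$ and $\phi\sigma$ agree on $y_1$, and
by \eqref{twist} they agree on $A$.

To obtain invariance under $\tau$ we average, as in \cite{DHGZ}. By
\eqref{twist}
\[
\Phi=\half(\phi+\tau\phi\tau):A_0\to U
\]
is a module map, and it commutes with all four symmetries. We put
\[
X_{ij}=\Phi(v_{ij}),\qquad H_k=\Phi(w_k),\qquad
K=C-\tau(C),\quad\mbox{where } C=\phi(\gamma I).
\]
Then $x\circ K=\epsilon(x)K$, and \eqref{symA} becomes
\begin{equation}\label{sym}
\begin{aligned}
\tth(X_{ij})&=(-1)^{i+j+1}X_{ji},\quad&\tth(H_k)&=-H_k,&\tth(K)&=-K,\\
\tS(X_{ij})&=-q^{j-i}X_{ij},&\tS(H_k)&=-H_k,&\tS(K)&=-K,\\
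X_{ij}^\dagger&=X_{ji},&H_k^\dagger&=H_k,&K^\dagger&=K,\\
\tau(X_{ij})&=-X_{j'i'},&\tau(H_k)&=H_{n-k},\quad&\tau(K)&=-K .
\end{aligned}
\end{equation}
At $t=0$ both maps called $\tau$ act on $sl_n$ as the automorphism
$e_{ij}\mapsto-e_{j'i'}$. Hence $X_{ij},H_k,K$ reduce to the basis
$e_{ij},h_k,2h_n/n$ of $gl_n$. Their images under $\pi$ are then a basis of
$A$, so they are linearly independent. Their span is therefore a quantum Lie
algebra $\Lq(gl_n)$ in the sense of Definition~\ref{def}.

\medskip\noindent{\bf Remark:} These are the same elements of $U$ as in
\cite{DHGZ}, although the proof does not use this. The tensor operators
$T_{ij}$ of that paper transform like $q^{1-j}e_{ij}$ and have $T_{11}=qG$, so
$T_{ij}=\phi(q^{1-j}e_{ij})$. The root vectors chosen there are
$\half q^{(j-i-1)/2}(T_{ij}-\tau(T_{j'i'}))=\Phi(v_{ij})$, the Casimir
$\mathcal C$ is our $C$, and in both constructions
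$H_k=\xi_k^+\circ X_{k+1,k}$.

\paragraph{9.}
To find the bracket we need the effect of $\tau$ on the two products. Let
$\iota$ be the $q$-linear antiautomorphism of $A$ with
$\iota(e_{ij})=e_{j'i'}$. It sends $v_{ij}$ to $q^nv_{j'i'}$ and $w_k$ to
$-q^nw_{n-k}$, so $\iota(\bar a)=-q^n\tau(a)$ for $a\in A_0$. As it also fixes
$I$, it commutes with $p$. Hence
$\iota(\bar b\star\bar a)=\iota(\bar a)\star\iota(\bar b)$, that is,
$\tau(a\diamond b)=-q^n\,\tau(a)\star\tau(b)$. Together with \eqref{key} this
gives, for $a,b\in A_0$,
\begin{equation}\label{two}
\begin{aligned}
\phi(a)\circ b&=a\star b-a\diamond b,\\
(\tau\phi\tau)(a)\circ b=\tau\big(\phi(\tau a)\circ\tau b\big)
&=q^n\,a\star b-q^{-n}\,a\diamond b .
\end{aligned}
\end{equation}
We take the mean and apply the module map $\Phi$. The result is
\begin{equation}\label{bracket}
\boxed{\;[\Phi(a)\circ\Phi(b)]
=\Phi\Big(\lambda\,p(ab)-\overline{\lambda\,p(\bar b\bar a)}\Big),\qquad
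\lambda=\half(1+q^n).\;}
\end{equation}
By \eqref{key} the element $C$ acts on $A_0$ as the scalar $q^{-1}-q$. So does
$\tau(C)$, by \eqref{twist}, and therefore $K\circ\Phi(b)=0$. Moreover
$x\circ K=\epsilon(x)K=0$ for all $x\in\Lq(gl_n)$.

\paragraph{10.}
The structure constants can now be read off from the products of the basis
matrices. The nonzero products are
\begin{gather*}
w_kv_{ij}=(w_k)_{ii}\,v_{ij},\qquad v_{ij}w_k=(w_k)_{jj}\,v_{ij},\qquad
v_{ij}v_{jl}=q^{1/2-j}v_{il}\ \ (i\neq l),\\
v_{ij}v_{ji}=q^{i-j}y_i,\qquad w_i^2=q\,y_i+q^{-1}y_{i+1},\qquad
w_iw_{i+1}=w_{i+1}w_i=-y_{i+1},
\end{gather*}
where $(w_k)_{ii}=q^{1-k}\delta_{ki}-q^{-1-k}\delta_{k,i-1}$. Only the second
line is affected by $p$. From
$y_i=y_1-\sum_{k<i}q^{-k}w_k=y_n+\sum_{k\geq i}q^{-k}w_k$ we get
\[
\lambda\,p(y_i)=c+\half\sum_k
\big(q^{n-k}\delta_{k\geq i}-q^{-k}\delta_{k<i}\big)\,w_k,\qquad
c=\half\big(p(y_1)+q^np(y_n)\big).
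\]
(A $\delta$ with an inequality as subscript is $1$ if the inequality holds and
$0$ if not.) By \eqref{ends} we have $\bar c=c$, and so $c$ cancels between
the two terms of \eqref{bracket} in each of the three cases. We are left with
\begin{equation}\label{stb}
\begin{gathered}
{}[H_k\circ X_{ij}]=l_{ij}(H_k)X_{ij},\qquad
[X_{ij}\circ H_k]=-r_{ij}(H_k)X_{ij},\\
[H_i\circ H_j]=\sum_kf_{ij}{}^kH_k,\qquad
[X_{ij}\circ X_{ji}]=\sum_kg_{ij}{}^kH_k,\\
[X_{ij}\circ X_{kl}]=\delta_{jk}N_{ijl}X_{il}-\delta_{il}\tilde N_{kij}X_{kj}
\qquad((k,l)\neq(j,i)),\\
[K\circ x]=[x\circ K]=0\qquad(x\in\Lq(gl_n)),
\end{gathered}
\end{equation}
where $f_{ij}{}^k=0$ for $|i-j|\geq2$ and
\begin{align}
l_{ij}(H_k)&=\half(1+q^n)(q^{1-k}\delta_{ki}-q^{-1-k}\delta_{k,i-1})\nonumber\\
&\quad-\half(1+q^{-n})(q^{k-1}\delta_{kj}-q^{k+1}\delta_{k,j-1}),\\
r_{ij}(H_k)&=-l_{ji}(H_k),\\
f_{ii}{}^k&=\half[2]\big(\delta_{k<i}(q^k-q^{-k})
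+\delta_{k>i}(q^{n-k}-q^{k-n})\big)\nonumber\\
&\quad+\half\delta_{ki}\big(q^{i+1}-q^{-i-1}+q^{n+1-i}-q^{i-n-1}\big),\\
f_{i,i+1}{}^k=f_{i+1,i}{}^k&=\half\big(\delta_{k\leq i}(q^{-k}-q^k)
+\delta_{k>i}(q^{k-n}-q^{n-k})\big),\\
g_{ij}{}^k&=\half q^{i-j}\big(q^{n-k}\delta_{k\geq i}-q^{-k}\delta_{k<i}
-q^{k-n}\delta_{k\geq j}+q^k\delta_{k<j}\big),\\
N_{ijl}&=\half(1+q^n)\,q^{1/2-j}.\label{ste}
\end{align}
This is the table of \cite{DHGZ}. The expression for $g_{ij}{}^k$ given there
turns into ours on collecting the terms in $q^{-k}$. The term in $X_{kj}$ is
printed there with a plus sign. The minus sign is required by the classical
limit and appears also in \cite{DG}.

The properties which were observed in the table have simple reasons in
\eqref{bracket}:
\begin{enumerate}
\item At $t=0$ the bracket is the commutator of matrices.
\item Exchanging $a$ and $b$ and conjugating exchanges the two terms. This is
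the $q$-antisymmetry $[x^q\circ y^q]=-[y\circ x]^q$, where $x\mapsto x^q$ is
the $q$-linear map which fixes $X_{ij}$, $H_k$ and $K$.
\item Diagonal matrices commute, so $[H_i\circ H_j]=[H_j\circ H_i]$. With the
previous point this gives $f_{ij}{}^k=-\tilde f_{ij}{}^k$.
\item On $A_0$ the map $\dagger$ is transposition, which reverses products and
commutes with $p$ and with the bar. Hence
$[x^\dagger\circ y^\dagger]=[y\circ x]^\dagger$.
\item With $\nu_i(H_k)=\lambda(w_k)_{ii}$ the two sets of roots are
$l_{ij}=\nu_i-\tilde\nu_j$ and $r_{ij}=\tilde\nu_i-\nu_j$. Hence
$l_{ji}=-\tilde l_{ij}$ and $r_{ji}=-\tilde r_{ij}$. The means
$\half(l_{ij}+r_{ij})$ are the differences of the $n$ forms
$\half(\nu_i+\tilde\nu_i)$, so they add like the classical roots.
\item The two-parameter table of \cite{DG} arises by combining the two lines
of \eqref{two} with general weights in place of $\half,\half$.
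\end{enumerate}

\paragraph{11.}
Setting $h_n=0$ defines a Hopf algebra map $U_q(gl_n)\to U_q(sl_n)$ which
commutes with the four symmetries. The images of the $X_{ij}$ and $H_k$
therefore span a $\circ$-module and satisfy \eqref{sym} and
\eqref{stb}--\eqref{ste}. At $t=0$ they form a basis of $sl_n$, and applying
the vector representation of $U_q(sl_n)$ shows again that they are linearly
independent. Their span is the quantum Lie algebra $\Lq(sl_n)$. This completes
the proof of the theorem.

\paragraph{12.}
Finally we evaluate the Killing form
$B(x,y)=-q^{-1}\operatorname{Tr}\pi(\tS(x)\,y\,u)$ on $\Lq(sl_n)$
\cite{DH,DHGZ}. Here $u$ is an element with $S^2(x)=uxu^{-1}$, and $\Phi$ now
denotes the map into $U_q(sl_n)$. The module map $\pi\Phi:A_0\to A$ preserves
weights, so it multiplies $v_{12}$ by a scalar $\kappa=1+O(t)$. Since $v_{12}$
generates $A_0$, we have $\pi\Phi(a)=\kappa a$ for all $a$. The condition on
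$u$ says that $\pi(u)$ is a multiple of $\operatorname{diag}(q^{2i-1})$ and
leaves the factor, and with it the scale of $B$, undetermined. We choose the
factor $q\kappa^{-2}$. Then $B(\Phi(a),\Phi(b))=-\trq(\tS(a)\,b)$, and the
products in paragraph 10 give the values listed in \cite{DHGZ}:
\[
B(H_i,H_k)=[a_{ik}],\qquad B(X_{ij},X_{kl})=\delta_{jk}\delta_{il},\qquad
B(H_k,X_{ij})=B(X_{ij},H_k)=0 .
\]
Equation \eqref{cov} for $\beta(a,b)=\trq(ab)$ reads
$\trq((x\circ a)\,b)=\trq(a\,(S(x)\circ b))$. Combined with \eqref{twist} it
yields the invariance $B(y,x\circ y')=B(\tS(x)\circ y,y')$ for the generators
$x$, and hence for all $x\in U_q(sl_n)$.

\end{document}
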